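\documentclass[12pt,leqno]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{mathrsfs}
\numberwithin{equation}{section}

\newcommand{\corps}{\mathbf{k}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\shd}{\mathscr{D}}
\newcommand{\shh}{\mathscr{H}}
\newcommand{\shm}{\mathscr{M}}
\newcommand{\shn}{\mathscr{N}}
\newcommand{\sho}{\mathscr{O}}
\newcommand{\Ss}{\operatorname{SS}}
\newcommand{\car}{\operatorname{Ch}}
\newcommand{\DR}{\operatorname{DR}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\rhom}{R\mathcal{H}om}
\newcommand{\ext}{\mathcal{E}xt}
\newcommand{\rsect}{R\Gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\renewcommand{\phi}{\varphi}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
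\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{A simple computation of the truncated microsupport of holomorphic
solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kashiwara, Monteiro Fernandes and Schapira expressed the truncated
microsupports of the holomorphic solution complex of a coherent
$\shd$-module in terms of the components of its characteristic variety.
We give a simpler proof of their formula, for arbitrary coherent modules.
Starting from the classical equality of the full microsupport and the
characteristic variety, we find the degrees by a minimum argument, a
Mayer--Vietoris argument and the Cauchy--Kowalevski theorem. The deduction
does not use Sato's microlocalization, contact transformations or the
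classification of microdifferential systems.
\end{abstract}

\section{Introduction}

The microsupport $\Ss(F)$ of a complex of sheaves $F$ on a manifold $X$ is
the subset of the cotangent bundle $\pi\colon T^*X\to X$ where the cohomology
of $F$ fails to extend uniquely across hypersurfaces. The basic example comes
from linear differential equations. If $X$ is complex, $\shm$ is a coherent
$\shd_X$-module and $F=\rhom_{\shd_X}(\shm,\sho_X)$, then by
\cite{K-S2,K-S1}
\begin{equation}\label{eq:full}
\Ss(F)=\car(\shm).
\end{equation}

Solutions extend across non-characteristic boundaries \cite{Ze,B-S}, but they
also extend across certain characteristic ones, as Ebenfelt, Khavinson and
Shapiro showed \cite{E-K-S}. The explanation is that the obstruction predicted
by \eqref{eq:full} may lie in a higher cohomological degree. The truncated
microsupport $\Ss_k(F)$, due to Kashiwara and Schapira, retains only the
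obstructions of degree at most $k$.

Let $V_\alpha$ be the irreducible components of $\car(\shm)$, and put
$Y_\alpha=\pi(V_\alpha)$ and $d_\alpha=\codim Y_\alpha$. Kashiwara, Monteiro
Fernandes and Schapira \cite[Theorem~6.7]{K-M-S1} proved that
\begin{equation}\label{eq:main}
\Ss_k(F)=\Bigl(\bigcup_{d_\alpha<k}V_\alpha\Bigr)\cup
\Bigl(\bigcup_{d_\alpha=k}T^*_{Y_\alpha}X\Bigr).
\end{equation}
For the inclusion $\subset$, they establish two decomposition theorems for
$\Ss_k$ in terms of Sato's microlocalization, and apply a vanishing theorem of
\cite{K-S2} for the microlocalization of $\sho_X$ along real submanifolds.
For the inclusion $\supset$, they construct microfunction solutions with the
structure theory of \cite{S-K-K}, including the generic classification of
microdifferential systems and quantized contact transformations. A second
proof for perverse sheaves, and thus for holonomic modules, is given in
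\cite{K-M-S2}, and the formula is applied to induced systems in \cite{M-M}.
We know of no other proof in the general case.

The purpose of this paper is to obtain \eqref{eq:main} by simpler means (see
Theorem~\ref{th:main}). As in \cite{K-M-S1,K-M-S2}, we regard an obstruction
of lowest degree $k$ as a section of a sheaf. We then use two elementary facts
about such a section, which bound $k$ from opposite sides.

First, suppose that $\Ss_k(F)$ lies microlocally over a submanifold $\{u=0\}$.
Minimizing one function shows that the support of the section is compact in
the variables $u$ (Proposition~\ref{pr:support}). Laurent expansion in $u$
then gives the inclusion $\subset$.

Second, the section gives a nonzero class of degree $k+2s$ supported on any
non-characteristic slice of complex codimension $s$
(Proposition~\ref{pr:slice}). At a generic point of a component $V_\alpha$ of
codimension $c$, one can take $s=c-d_\alpha$. A Stein covering shows that
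$k+2s\le c+s+1$, that is, $k\le d_\alpha+1$. On $T^*_{Y_\alpha}X$ one more
degree is gained by solving a single scalar equation. This gives the inclusion
$\supset$.

The results we quote are listed in Section~\ref{sec:review}. They are all
older than \cite{K-M-S1}, and none concerns truncated microsupports. Among
them is \eqref{eq:full}, which says nothing about degrees and which we do not
reprove. Its harder half, $\car(\shm)\subset\Ss(F)$, rests on a faithful
flatness theorem of \cite{S-K-K}; we use it to know that some obstruction
exists before we determine its degree.

\section{Notations and review}\label{sec:review}

Our conventions for sheaves are those of \cite{K-S1}. Let $X$ be a real
analytic manifold and $\corps$ a field. A \emph{test} is a pair $(x,\phi)$,
where $\phi$ is a real-valued analytic function near $x\in X$ with
$\phi(x)=0$. For $F\in D^b(\corps_X)$, the set $\Ss(F)$ is the closure of the
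set of covectors $d\phi(x)$ of the tests with
$\rsect_{\{\phi\ge0\}}(F)_x\ne0$. Allowing $C^1$-functions gives the same set
\cite[Proposition~5.1.1]{K-S1}.

A morphism is an \emph{isomorphism at} $p\in T^*X$ if $p$ is not in the
microsupport of its cone. Two objects $F,G$ are \emph{isomorphic at} $p$ if
they are joined by two such morphisms $F\leftarrow F'\to G$, that is, if they
are isomorphic in $D^b(\corps_X;p)$. This is an open condition on $p$. It
implies $\rsect_{\{\phi\ge0\}}(F)_x\simeq\rsect_{\{\phi\ge0\}}(G)_x$ for every
test with $d\phi(x)=p$.

We need three facts from \cite{K-S1}: the cut-off lemma (Proposition~5.2.3)
for an orthant, Corollary~5.4.9 for a finite intersection of half-spaces, and
Proposition~6.6.1.

\begin{proposition}\label{pr:sheaves}
Let $F\in D^b(\corps_X)$.
\begin{enumerate}
\item Let $X=\R^m$ and $\gamma=(\R_{\le0})^m$. Let $\theta$ be the identity
map from $X$ to $X$ with its $\gamma$-topology, and put
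$\Phi(F)=\theta^{-1}R\theta_*F$, so that
\[
H^j(\Phi(F))_a=\varinjlim_{\delta>0}
H^j(\{x;\ x_i<a_i+\delta\text{ for all }i\};F).
\]
Then $\Phi(F)\to F$ is an isomorphism at each point of $X\times(\R_{>0})^m$.
\item Let $(x,\phi_i)$ be a finite non-empty family of tests at $x$, and let
$B=\bigcap_i\{\phi_i\ge0\}$. If the convex hull of the $d\phi_i(x)$ does not
meet $\Ss(F)$, then $\rsect_B(F)_x=0$.
\item Let $Y$ be a closed submanifold and $p\in T^*_YX$. If
$\Ss(F)\subset\pi^{-1}(Y)$ near $p$, then $F$ is isomorphic at $p$ to an
object supported by $Y$.
\end{enumerate}
\end{proposition}

Now let $X$ be a complex manifold of dimension $n$. We identify a complex
covector with its real part. For an analytic subset $Y$, we write $T^*_YX$ for
the closure of the conormal bundle to its regular part. For a complex $\shn$
of right $\shd_X$-modules, we put $\DR(\shn)=\shn\otimes^L_{\shd_X}\sho_X$.

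\begin{proposition}\label{pr:D}
Let $\shm$ be a coherent left $\shd_X$-module and $\shn$ a coherent right
$\shd_X$-module.
\begin{enumerate}
\item {\rm(\cite[Chapter~2]{Ka-3})} Locally, $\shm$ and $\shn$ have finite
resolutions by free modules of finite rank. The right module
$\shn_l=\ext^l_{\shd_X}(\shm,\shd_X)$ is coherent, vanishes unless
$0\le l\le n$, and satisfies
\[
\car(\shn_l)\subset\car(\shm),\qquad \codim\car(\shn_l)\ge l.
\]
\item {\rm(\cite[Theorems~11.3.3 and 6.5.4]{K-S1})} The equality
\eqref{eq:full} holds and $\car(\shm)$ is involutive. By duality,
$\Ss(\DR(\shn))\subset\car(\shn)$.
\item {\rm(Cauchy--Kowalevski--Kashiwara; \cite{Ka-1}, \cite[\S4.3]{H-T-T},
combined with \cite[Proposition~5.4.13]{K-S1})} Let $Z$ be a complex
submanifold of codimension $s$ which is non-characteristic, that is,
$T^*_ZX\cap\car(\shn)\subset T^*_XX$. Then the projection
$\rho\colon T^*X|_Z\to T^*Z$ is finite on $\car(\shn)|_Z$, the induced right
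$\shd_Z$-module $\shn_Z$ is coherent, and
\[
\car(\shn_Z)\subset\rho(\car(\shn)|_Z),\qquad
\rsect_Z(\DR(\shn))|_Z\simeq\DR(\shn_Z)[-s].
\]
\item {\rm(\cite[Th\'eor\`eme~2.1]{B-S})} Let $\omega\subset\Omega$ be
non-empty convex open subsets of $\C^n$. Let $P$ be a holomorphic differential
operator on $\Omega$ whose characteristic covectors lie in
$\Omega\times\Theta$, with $\Theta$ a closed cone. Suppose that every real
hyperplane with conormal in $\Theta$ which meets $\Omega$ also meets $\omega$.
If $g\in\sho(\omega)$ and $Pg$ extends holomorphically to $\Omega$, then so
does $g$.
\end{enumerate}
\end{proposition}

The free resolutions in (i) give
$\rhom_{\shd_X}(\shm,\sho_X)\simeq\DR(\shm^*)$, where
$\shm^*=\rhom_{\shd_X}(\shm,\shd_X)$. For a closed set $T\subset X$ and a
bounded complex $\shn$ with coherent cohomology, they also give
\begin{equation}\label{eq:tensor}
\rsect_T(\DR(\shn))_x\simeq\shn_x\otimes^L_{\shd_{X,x}}\rsect_T(\sho_X)_x.
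\end{equation}

Finally, we recall two facts of dimension theory. Let $V\subset T^*X$ be a
closed conic analytic set, with fibers $V_y$, and let $Y\subset X$ be an
irreducible analytic set. For $y\in Y$ outside a proper analytic subset,
\begin{equation}\label{eq:fiber}
\dim V_y\le\dim(V\cap\pi^{-1}(Y))-\dim Y,
\end{equation}
where $\dim\emptyset=-\infty$. An algebraic cone of dimension at most $n-s$ in
$\C^n$ meets a generic $s$-dimensional linear subspace only at $0$, and then
meets every translate of that subspace in a finite set.

\section{Truncated microsupport}

In this section and the next, $X$ is a real analytic manifold.

\begin{definition}
For $F\in D^b(\corps_X)$ and $k\in\Z$, let $\Ss_k(F)$ be the closure of the
set of covectors $d\phi(x)$ of the tests such that
$H^j_{\{\phi\ge0\}}(F)_x\ne0$ for some $j\le k$.
\end{definition}

These closed conic sets increase with $k$. They equal $\Ss(F)$ for large $k$,
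because $X$ has finite flabby dimension. Objects which are isomorphic at $p$
have the same $\Ss_k$ near $p$.

If $G\in D^{\ge k}(\corps_X)$, then $H^k_T(G)=\Gamma_T(H^k(G))$ for every
closed set $T$. Hence, for a local section $\sigma$ of $H^k(G)$ and a function
$\psi$ analytic near $x\in\supp\sigma$,
\begin{equation}\label{eq:min}
\psi|_{\supp\sigma}\text{ has a local minimum at }x
\quad\Longrightarrow\quad d\psi(x)\in\Ss_k(G).
\end{equation}

The next statement is part of \cite[Proposition~3.2]{K-M-S1}. The induction
and the cut-off come from there. A sum of exponentials takes the place of the
geometric Lemma~3.3 of that paper.

\begin{proposition}\label{pr:model}
If $p\notin\Ss_k(F)$, there are $G\in D^{>k}(\corps_X)$ and a morphism
$G\to F$ which is an isomorphism at $p$.
\end{proposition}

\begin{proof}
For $k\ll0$ take $G=F$. By induction on $k$, we can therefore suppose that
$F\in D^{\ge k}(\corps_X)$. If $p$ is in the zero section, the tests $\phi=0$
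show that $H^k(F)$ vanishes on an open neighborhood $W$ of $\pi(p)$, and we
take $G=F_W$.

Otherwise, choose a chart $W\subset\R^m$ centered at $\pi(p)$ such that
$p=\sum dx_i$ and $W\times(\R_{>0})^m$ does not meet $\Ss_k(F)$. Let
$\Delta\Subset W$ be an open neighborhood of $0$, and put
$G=\Phi(F_\Delta)_\Delta$. This object is in $D^{\ge k}(\corps_X)$, and
$G\to F_\Delta\to F$ is an isomorphism at $p$ by
Proposition~\ref{pr:sheaves}\,(i).

Suppose that $H^k(G)_a\ne0$, and put
$Q_\delta=\{x;\ x_i<a_i+\delta\text{ for all }i\}$. A nonzero germ at $a$ is
represented by a section $\sigma$ of $H^k(F)_\Delta$ on some $Q_{2\delta}$,
whose support $A\subset\Delta$ meets $Q_{\delta'}$ for every $\delta'>0$. The
set $A\cap\ol{Q_\delta}$ is compact, so $A$ meets $\ol{Q_0}$. For large $N$,
the function
\[
\psi(x)=\sum_{i=1}^m e^{N(x_i-a_i)}
\]
is at most $m$ on $\ol{Q_0}$ and greater than $m$ outside $Q_\delta$. It
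therefore attains a minimum on $A$. All its partial derivatives are positive,
which contradicts \eqref{eq:min}.
\end{proof}

Conversely, if $F$ is isomorphic at $p$ to an object of $D^{>k}(\corps_X)$,
then $H^j_{\{\phi\ge0\}}(F)_x=0$ for $j\le k$ whenever $d\phi(x)$ is near $p$,
even for $\phi$ of class $C^1$. So our definition agrees with the definition
by microlocal isomorphisms and does not depend on the class of the tests.

\section{Estimates along a submanifold}

We first show that a condition on $\pi(\Ss_k(G))$ restricts the supports of
the sections of $H^k(G)$. Norms are Euclidean.

\begin{proposition}\label{pr:support}
Let $X$ be a neighborhood of $0$ in $\R^a\times\R^b$, with coordinates
$x=(u,v)$, and let $G\in D^{\ge k}(\corps_X)$. Let $(0,\phi)$ be a test with
linear part $\ell$, and suppose that $\Ss_k(G)\subset\{u=0\}$ near $d\phi(0)$.
Let $A$ be the support of a section of $H^k(G)$ defined near $0$, and suppose
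that $A\subset\{\phi\ge0\}$. Then there are $C,\eps>0$ such that
\[
\eps|u|\le\ell(x)+C|v|^2\quad\text{for all $x\in A$ near $0$.}
\]
\end{proposition}

\begin{proof}
Let $U$ be a neighborhood of $d\phi(0)$ with $U\cap\Ss_k(G)\subset\{u=0\}$.
Choose $C$ so that $\ell(x)+C|x|^2\ge\phi(x)+|x|^2$ near $0$, and put
\[
\psi(x)=\ell(x)+C|x|^2-2\eps|u|.
\]
Let $B$ be the closed ball of radius $2\eps$ about $0$. For small $\eps$, we
have $d\psi(x)\in U$ at all $x\in B$ with $u\ne0$. On $A\cap B$ we have
$\psi(x)\ge|x|^2-2\eps|u|$, and the right side is non-negative if $u=0$ or
$x\in\partial B$. A negative minimum of $\psi$ on the compact set $A\cap B$
would thus occur at an interior point of $B$ with $u\ne0$, contrary to
\eqref{eq:min}. Hence $\psi\ge0$ on $A\cap B$. This gives the assertion where
$C|u|\le\eps$.
\end{proof}

Next we move a local cohomology class onto a slice. The result is related to
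the microlocal inverse images of \cite[\S6.1]{K-S1}, but it has a direct
proof.

\begin{proposition}\label{pr:slice}
Let $(x,\phi)$ be a test and let $F,G\in D^b(\corps_X)$ be isomorphic at
$p=d\phi(x)$. Let $Z\ni x$ be a submanifold of codimension $r$ such that
\[
\Ss(F)\cap\bigl(p+(T^*_ZX)_x\bigr)\subset\{p\}\quad\text{near $p$.}
\]
If the map $H^j_{\{\phi\ge0\}}(G)_x\to H^j(G)_x$ is not zero, then
$H^{j+r}_{Z\cap\{\phi\ge0\}}(F)_x\ne0$.
\end{proposition}

\begin{proof}
Write $Z=\{w_1=\dots=w_r=0\}$ in local coordinates and put
$w_0=-(w_1+\dots+w_r)$. The covectors $p+\eps\,dw_i(x)$, $0\le i\le r$, are
the vertices of an $r$-simplex in $p+(T^*_ZX)_x$ with barycenter $p$. Fix
$\eps>0$ so small that the proper faces avoid $\Ss(F)$, and that the whole
simplex avoids the microsupports of the cones of two morphisms joining $F$ to
$G$. Put
\[
B_i=\{\phi+\eps w_i\ge0\},\qquad A_i=B_i\cap\{w_i=\max_h w_h\}.
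\]
Both families are closed coverings of $A=\{\phi+\eps\max_h w_h\ge0\}$.
Since $\sum w_h=0$, we have $A\supset\{\phi\ge0\}$ and
$\bigcap A_i=Z\cap\{\phi\ge0\}$.

Consider the Mayer--Vietoris resolution
\[
0\to\corps_A\to\bigoplus_i\corps_{B_i}\to\bigoplus_{i<h}\corps_{B_i\cap B_h}
\to\dots\to\corps_{B_0\cap\dots\cap B_r}\to0 .
\]
By Proposition~\ref{pr:sheaves}\,(ii), it shows that $\rsect_A(\cdot)_x$
vanishes on the two cones. Thus $H^j_A(F)_x\simeq H^j_A(G)_x$. This group is
not zero, since the map in the statement factors through it.

The resolution maps by restriction to the corresponding resolution for the
$A_i$. Its connecting morphism therefore factors as
\[
\rsect_A(F)_x\to\rsect_{A_0\cap\dots\cap A_r}(F)_x[r]
\to\rsect_{B_0\cap\dots\cap B_r}(F)_x[r].
\]
The composite is an isomorphism: the other intersections of the $B_i$
correspond to proper faces of the simplex, and contribute zero by
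Proposition~\ref{pr:sheaves}\,(ii). So the first arrow is injective on
cohomology.
\end{proof}

\section{Application to $\shd$-modules}

From now on, $X$ is a complex manifold, which we may take connected of
dimension $n$, and dimensions are complex. We fix a coherent $\shd_X$-module
$\shm$ and put $F=\rhom_{\shd_X}(\shm,\sho_X)$. We keep the notations
$V_\alpha$, $Y_\alpha$, $d_\alpha$ of the introduction and $\shm^*$, $\shn_l$
of Section~\ref{sec:review}.

The $V_\alpha$ are conic, so the sets $Y_\alpha\simeq V_\alpha\cap T^*_XX$
form a locally finite family of irreducible analytic sets. If a holomorphic
function $t$ vanishes on $Y_\alpha$, its Hamiltonian flow preserves $V_\alpha$
by involutivity. This flow is the translation by multiples of $dt$, whence
\begin{equation}\label{eq:conormal}
T^*_{Y_\alpha}X\subset V_\alpha .
\end{equation}

We begin with two classical consequences of Cartan's Theorem~B.

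\begin{lemma}\label{le:O}
\begin{enumerate}
\item Let $K\subset D$ be concentric polydiscs in $\C^d$, with $K$ closed and
$D$ open. Let $T$ be a closed subset of an open ball $W\subset\C^{n-d}$. Then
$H^j_{K\times T}(D\times W;\sho)=0$ for $j<d$, and also for $j=d$ if $T\ne W$.
\item Let $(x,\phi)$ be a test which is convex in a holomorphic chart, and let
$Z\ni x$ be a complex submanifold of codimension $s$. Then
$H^j_{Z\cap\{\phi\ge0\}}(\sho_X)_x=0$ for $j>s+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write $K=\{u;\ |u_i|\le\delta_i\text{ for all }i\}$, and let
$f\colon D\times W\to W$ be the projection. Over any ball in $W$, the
complement of $K\times W$ is covered by the $d$ Stein open sets
$\{|u_i|>\delta_i\}$. Split the relative \v{C}ech complex according to which
exponents of the Laurent expansion in $u$ are negative. This gives
$Rf_*\rsect_{K\times W}(\sho)\simeq\shh[-d]$, where the sections of $\shh$ are
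the holomorphic functions on $\bigcap_i\{|u_i|>\delta_i\}$ with only negative
exponents. The group in question is $H^{j-d}_T(W;\shh)$, and the sections of
$\shh$ satisfy unique continuation.

(ii) In a small ball about $x$, the complement of $Z\cap\{\phi\ge0\}$ is the
union of $s+1$ Stein open sets: $\{\phi<0\}$ and the complements of $s$
hypersurfaces. Its cohomology vanishes in degrees greater than $s$.
\end{proof}

The following proposition bounds the degree of an obstruction from below.

\begin{proposition}\label{pr:low}
Let $(x,\phi)$ be a test with $H^k_{\{\phi\ge0\}}(F)_x\ne0$, and suppose that
$p=d\phi(x)$ is not in $\Ss_{k-1}(F)$. Let $S\ni x$ be a complex submanifold
of codimension $d$ such that $\Ss_k(F)\subset\pi^{-1}(S)$ near $p$. Then
$k\ge d$, and $k>d$ if $p\notin T^*_SX$.
\end{proposition}

\begin{proof}
If $p$ is a nonzero element of $T^*_SX$, then $S$ lies locally in a
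submanifold $S'$ of codimension $d-1$ with $p\notin T^*_{S'}X$, and it
suffices to treat $S'$. So we can suppose that $p=0$ or $p\notin T^*_SX$.
Choose holomorphic coordinates $(u,v)\in\C^d\times\C^{n-d}$ centered at $x$,
with $S=\{u=0\}$, such that the linear part $\ell$ of $\phi$ is $0$ in the
first case and $\re v_1$ in the second.

By Proposition~\ref{pr:model}, there is a morphism $G\to F$ which is an
isomorphism at $p$, with $G\in D^{\ge k}(\C_X)$. The hypothesis gives a
section $\sigma$ of $H^k(G)$ near $x$ with
$x\in\supp\sigma\subset\{\phi\ge0\}$. By Proposition~\ref{pr:support},
\[
\eps|u|\le\psi(v):=\ell(v)+C|v|^2\quad\text{on $\supp\sigma$, near $x$.}
\]
Choose small polydiscs $K\subset D$ about $u=0$, then a sufficiently small
ball $W$ about $v=0$, and put $T=\{v\in W;\ \psi(v)\ge0\}$. On $D\times W$,
the section $\sigma$ is supported by $K\times T$. It has nonzero image under
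the composite
\[
H^k_{K\times T}(D\times W;G)\to H^k_{\{\psi\ge0\}}(G)_x
\xrightarrow{\ \sim\ }H^k_{\{\psi\ge0\}}(F)_x ,
\]
which factors through $H^k_{K\times T}(D\times W;F)$. So this last group is
not zero. On $D\times W$, the object $F$ is represented by a complex of finite
sums of copies of $\sho_X$ in degrees $\ge0$. Lemma~\ref{le:O}\,(i) now gives
$k\ge d$. It gives $k>d$ when $\ell=\re v_1$, since then $T\ne W$.
\end{proof}

We turn to the bounds from above. The use of the modules $\shn_l$ and of
non-characteristic slices to control degrees goes back to Kashiwara
\cite{Ka-1,Ka-2}.

\begin{proposition}\label{pr:V}
One has $V_\alpha\subset\Ss_{d_\alpha+1}(F)$ for every $\alpha$.
\end{proposition}

\begin{proof}
Put $c=\codim V_\alpha$ and $s=c-d_\alpha$, so that $0\le s\le n$. Remove from
$V_\alpha$ the other components of $\car(\shm)$, the sets $\car(\shn_l)$ for
$l>c$, and the fibers of dimension greater than $n-s$. By
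Proposition~\ref{pr:D}\,(i) and \eqref{eq:fiber}, the remaining set $V^0$ is
dense in $V_\alpha$. It is open in $\car(\shm)=\Ss(F)$. By
Proposition~\ref{pr:D}\,(ii), the morphism
\[
L:=\DR(\tau^{\le c}\shm^*)\to F
\]
is an isomorphism at every point of $V^0$.

Let $p_0\in V^0$, and let $k$ be the least integer with $p_0\in\Ss_k(F)$. By
Proposition~\ref{pr:model}, $F$ is isomorphic at $p_0$ to some
$G\in D^{\ge k}(\C_X)$. Choose a test $(x,\phi)$ with
$H^k_{\{\phi\ge0\}}(G)_x\ne0$, and with $p=d\phi(x)$ so close to $p_0$ that
$F$ and $G$ are isomorphic at $p$ and $p\in V^0$. This group consists of the
germs of $H^k(G)$ supported by $\{\phi\ge0\}$, so it stays nonzero when $\phi$
is increased. Adding a multiple of the squared distance to $x$, we make $\phi$
convex in a holomorphic chart.

The fiber of $V_\alpha$ at $x$ has dimension at most $n-s$. Hence there is a
complex submanifold $Z\ni x$ of codimension $s$ such that $p+(T^*_ZX)_x$ meets
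$V_\alpha$ in a finite set. Proposition~\ref{pr:slice}, applied to $L$ and
$G$, gives
\[
H^{k+2s}_{Z\cap\{\phi\ge0\}}(L)_x\ne0 .
\]
By \eqref{eq:tensor} and Lemma~\ref{le:O}\,(ii), this forces $k+2s\le c+s+1$,
that is, $k\le d_\alpha+1$. The closed set $\Ss_{d_\alpha+1}(F)$ thus contains
$V^0$, and hence $V_\alpha$.
\end{proof}

On the conormal bundles we need to gain one degree. It comes from the next
lemma, a variant of the existence theorems at the boundary of \cite{B-S}.

\begin{lemma}\label{le:solve}
Let $\shn$ be a coherent right $\shd_X$-module, and let $t$ be a holomorphic
function with $t(x)=0$ and $dt(x)\ne0$. If $\car(\shn)\subset\{t=0\}$ near
$dt(x)$, then $H^j_{\{\re t\ge0\}}(\DR(\shn))_x=0$ for $j>0$.
\end{lemma}

\begin{proof}
We have $\rsect_{\{\re t\ge0\}}(\sho_X)_x\simeq(\sho^-/\sho_{X,x})[-1]$, where
$\sho^-$ is the space of germs at $x$ of holomorphic functions on
$\{\re t<0\}$. By \eqref{eq:tensor}, it suffices to prove that $e\otimes f=0$
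in $\shn_x\otimes_{\shd_{X,x}}\sho^-$ for all $e\in\shn_x$ and $f\in\sho^-$.

Take coordinates $(t,z)$ centered at $x$, with dual coordinates
$(\tau,\zeta)$. The components of $\car(\shn)$ not contained in $\{t=0\}$
avoid $dt(x)$. So there is a homogeneous polynomial $q$ in $(\tau,\zeta)$,
with coefficients holomorphic near $x$, which vanishes on them but not at
$dt(x)$. By the Nullstellensatz, $eP=0$ for some operator $P$ whose principal
symbol is a power of $tq$. It remains to solve $Pg=f$ in $\sho^-$, for then
$e\otimes f=eP\otimes g=0$.

There is $\kappa>0$ such that, near $x$ and off $\{t=0\}$, the characteristic
covectors of $P$ lie in $\Theta=\{\kappa|\tau|\le|\zeta|\}$. For small
$\eps>0$, consider the convex open set
\[
\Omega=\{\re t<0,\ |t+\eps|+\kappa|z|<2\eps\},
\]
which coincides with $\{\re t<0\}$ near $x$. The hyperplane $\{t=-\eps\}$ is
non-characteristic along its compact intersection with $\ol\Omega$. The
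Cauchy--Kowalevski theorem, with zero data, gives a solution $g$ on
$\omega=\Omega\cap\{|t+\eps|<\delta\}$ for some $\delta>0$. For
$(\tau,\zeta)\in\Theta\setminus\{0\}$, the function
$\re\bigl(\tau(t+\eps)+\langle z,\zeta\rangle\bigr)$ has absolute value less
than $2\eps|\zeta|/\kappa$ on $\Omega$, and it takes all such values on
$\Omega\cap\{t=-\eps\}\subset\omega$. By Proposition~\ref{pr:D}\,(iv), $g$
extends to $\Omega$.
\end{proof}

\begin{proposition}\label{pr:Y}
One has $T^*_{Y_\alpha}X\subset\Ss_{d_\alpha}(F)$ for every $\alpha$.
\end{proposition}

\begin{proof}
Write $Y=Y_\alpha$, $d=d_\alpha$ and $\Xi_l=\car(\shn_l)$. Let $\Xi'_l$ be the
union of the components of $\Xi_l$ not contained in $\pi^{-1}(Y)$. Then
$\dim\Xi_l\le2n-l$ and $\dim(\Xi'_l\cap\pi^{-1}(Y))<2n-l$. By
\eqref{eq:fiber}, the regular part of $Y$ has a dense open subset $Y^0$ which
meets $Y_\beta$ only if $Y\subset Y_\beta$, and such that
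\begin{equation}\label{eq:generic}
\dim(\Xi_l)_y\le n+d-l,\qquad\dim(\Xi'_l)_y<n+d-l
\end{equation}
for all $y\in Y^0$ and all $l$.

Let $\Lambda$ be the open subset of $T^*_{Y^0}X$ obtained by removing the
$V_\beta$ with $d_\beta<d$, and also the zero section if $d>0$. These
$V_\beta$ lie in the closed set $\Ss_d(F)$ by Proposition~\ref{pr:V}, so it
suffices to prove $\Lambda\subset\Ss_d(F)$. Any $V_\beta$ which meets
$\Lambda$ has $Y_\beta=Y$. Hence
\begin{equation}\label{eq:overY}
\Xi_l\subset\car(\shm)\subset\pi^{-1}(Y)\quad\text{near each point of
$\Lambda$,}
\end{equation}
and in particular $\Xi'_l\cap\Lambda=\emptyset$.

Let $p\in\Lambda$, and write $p=dt(y)$ with $t$ holomorphic near $y$ and
vanishing on $Y$. (If $d=0$, then $t=0$.) Put $T=\{\re t\ge0\}$. We claim that
\begin{equation}\label{eq:top}
H^j_T(F)_y=0\quad\text{for $j>d$.}
\end{equation}
The claim implies the proposition. Indeed, by \eqref{eq:overY} and
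Proposition~\ref{pr:sheaves}\,(iii), $F$ is isomorphic at $p$ to an object $G$
supported by $Y$. We have $p\in\Ss(F)$ by \eqref{eq:conormal} and
\eqref{eq:full}, so there are points $y'\in Y$ arbitrarily close to $y$ with
$\rsect_T(F)_{y'}\simeq G_{y'}\ne0$. The claim, applied at
$dt(y')\in\Lambda$, shows that $dt(y')\in\Ss_d(F)$. Hence $p\in\Ss_d(F)$.

To prove \eqref{eq:top}, note that $F$ is a successive extension of the
objects $F_l[-l]$, where $F_l=\DR(\shn_l)$. It suffices to show that
\begin{equation}\label{eq:topl}
H^j_T(F_l)_y=0\quad\text{for $j>d-l$.}
\end{equation}
For $l<d$, this follows from \eqref{eq:tensor} and Lemma~\ref{le:O}\,(ii) with
$Z=X$. It is also clear if $p\notin\Xi_l$. So suppose that $s=l-d\ge0$ and
$p\in\Xi_l$.

By \eqref{eq:generic}, the cone $(\Xi_l)_y\cup\ol{(\Xi'_l)_y+\C p}$ has
dimension at most $n-s$. Choose a complex submanifold $Z\ni y$ of codimension
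$s$ whose conormal space $E$ at $y$ meets this cone only at $0$. Then $Z$ is
non-characteristic for $\shn_l$ near $y$, and $p+E$ meets $\Xi_l$ in a finite
set and does not meet $\Xi'_l$. Thus $\rho(p)$ is not in the closed set
$\rho(\Xi'_l|_Z)$, and $t$ vanishes on $\car((\shn_l)_Z)$ near $\rho(p)$.
Moreover $\rho(p)\ne0$ if $d>0$, since then $p\notin E$. By
Proposition~\ref{pr:D}\,(iii) and Lemma~\ref{le:solve} on $Z$,
\begin{equation}\label{eq:onZ}
H^{j+2s}_{Z\cap T}(F_l)_y\simeq
H^{j+s}_{Z\cap T}\bigl(\DR((\shn_l)_Z)\bigr)_y=0\quad\text{for $j>-s$.}
\end{equation}
If $d=0$, the lemma is not needed: $T$ is a neighborhood of $y$, and
$\DR((\shn_l)_Z)$ lies in degrees $\le0$.

Finally, by \eqref{eq:overY} and Proposition~\ref{pr:sheaves}\,(iii), $F_l$ is
isomorphic at $p$ to an object $G_l$ supported by $Y\subset T$. Therefore
\[
H^j_T(F_l)_y\simeq H^j_T(G_l)_y\xrightarrow{\ \sim\ }H^j(G_l)_y .
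\]
By Proposition~\ref{pr:slice} and \eqref{eq:onZ}, these groups vanish for
$j>-s=d-l$. This is \eqref{eq:topl}.
\end{proof}

We can now prove the formula of Kashiwara, Monteiro Fernandes and Schapira.

\begin{theorem}\label{th:main}
Let $\shm$ be a coherent $\shd_X$-module on a complex manifold $X$, and let
$F=\rhom_{\shd_X}(\shm,\sho_X)$. Denote by $V_\alpha$ the irreducible
components of $\car(\shm)$, and put $Y_\alpha=\pi(V_\alpha)$. For every
$k\in\Z$,
\[
\Ss_k(F)=\Bigl(\bigcup_{\codim Y_\alpha<k}V_\alpha\Bigr)\cup
\Bigl(\bigcup_{\codim Y_\alpha=k}T^*_{Y_\alpha}X\Bigr).
\]
\end{theorem}

\begin{proof}
Call the right side $R_k$. It is closed, it contains $R_{k-1}$ by
\eqref{eq:conormal}, and it lies in $\Ss_k(F)$ by Propositions~\ref{pr:V}
and~\ref{pr:Y}. We prove $\Ss_k(F)\subset R_k$ by induction on $k$. For $k<0$
this holds because $F\in D^{\ge0}(\C_X)$.

Suppose that $\Sigma=\Ss_k(F)\setminus R_k$ is not empty. By induction,
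$\Sigma$ does not meet $\Ss_{k-1}(F)$. Let $S$ be the smallest closed analytic
subset of $X$ containing $\pi(\Sigma)$. Since
$\Sigma\subset\car(\shm)\setminus R_k$, we have
$S\subset\bigcup_{d_\alpha\ge k}Y_\alpha$.

The part of $\Sigma$ over the regular locus of $S$ is open in $\Ss_k(F)$, and
it is non-empty by the minimality of $S$. It therefore contains the covector
$p=d\phi(x)$ of a test with $H^k_{\{\phi\ge0\}}(F)_x\ne0$. By
Proposition~\ref{pr:low}, the component of $S$ through $x$ has codimension at
most $k$. It must then be one of the $Y_\alpha$ with $d_\alpha=k$. The same
proposition now gives $p\in T^*_{Y_\alpha}X\subset R_k$, which contradicts
$p\in\Sigma$.
\end{proof}

\end{document}
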